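\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\usepackage[paper=letterpaper,margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eb}{\mathbf{E}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\hfn}{\mathsf{h}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{A short proof of the short time large deviations of the KPZ equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lin and Tsai proved that the narrow wedge solution of the KPZ equation obeys a one-point
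large deviation principle in short time, with a rate function that is quadratic near the
center and grows with the power $\frac52$ in the deep lower tail.
We give a short, self-contained proof of their theorem, including the sharp constants.
The large deviation principle comes from conditioning on finitely many modes of the noise and
applying Nelson's inequality once.
The $\frac52$ law comes from completing a square in one direction,
and from the inequalities of Jensen and Cauchy--Schwarz in the other.
\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

This paper concerns the Kardar--Parisi--Zhang (KPZ) equation \cite{KPZ86}
\begin{equation}\label{e.kpz}
	\partial_t h = \tfrac12\partial_{xx}h + \tfrac12(\partial_x h)^2 + \xi,
	\qquad t>0,\ x\in\R,
\end{equation}
a model of interface growth driven by a spacetime white noise $\xi$.
Its narrow wedge solution is $h:=\log Z$, where $Z$ is the mild solution of the
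Stochastic Heat Equation (SHE)
\begin{equation}\label{e.she}
	\partial_t Z = \tfrac12\partial_{xx}Z + \xi Z, \qquad Z(0,\cdot)=\delta_0 .
\end{equation}
The logarithm makes sense because $Z$ is almost surely positive \cite{Mue91,MF14}.
See \cite{Qua11} for background.

The large deviations of $h$ depend on the time regime.
In long time, the lower tail was analyzed in \cite{CG20,Tsa18,CC19} and the upper tail in \cite{DT19}.
In short time, the physics works \cite{KK07,KK09,MKV16,KMS16,LDMRS16} predicted a
Large Deviation Principle (LDP) whose rate function passes from a quadratic law to a
$\frac52$ law along the lower tail.
Lin and Tsai established this prediction in the following form, and our purpose is to
prove their theorem more simply.

\begin{thm}[{\cite[Theorem~1.1]{LT21}}]\label{t.main}
Let $h$ be the narrow wedge solution of \eqref{e.kpz}.
There is a function $\Phi:\R\setminus\{0\}\to[0,\infty)$ with the following properties.
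\begin{enumerate}[leftmargin=20pt,label=(\alph*)]
\item\label{t.exist} For every $\lambda>0$,
\begin{align*}
	\lim_{t\to0} t^{\frac12}\log\P\big[h(2t,0)+\log\sqrt{4\pi t}\le-\lambda\big] &= -\Phi(-\lambda),\\
	\lim_{t\to0} t^{\frac12}\log\P\big[h(2t,0)+\log\sqrt{4\pi t}\ge\lambda\big] &= -\Phi(\lambda).
\end{align*}
\item\label{t.center}
$\displaystyle\lim_{\lambda\to0}\lambda^{-2}\Phi(\lambda)=\tfrac1{\sqrt{2\pi}}$, the limit being two-sided.
\item\label{t.lower}
$\displaystyle\lim_{\lambda\to\infty}\lambda^{-\frac52}\Phi(-\lambda)=\tfrac4{15\pi}$.
\end{enumerate}
\end{thm}

\begin{rmk}
Our proof gives one half of Part~\ref{t.lower} without taking a limit:
$\Phi(-\lambda)\ge\frac4{15\pi}\lambda^{5/2}$ for \emph{every} $\lambda>0$.
\end{rmk}

\subsection{Discussion of the existing proofs}\label{s.existing}

The proof in \cite{LT21} has two stages.
The first is a Freidlin--Wentzell LDP for the whole trajectory of the SHE.
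It combines the LDP for Banach-valued Wiener chaos from \cite{HW15} with H\"older estimates,
a chaining bound for each chaos, and a passage to the limit in the rate functions.
The second stage analyzes the resulting variational problem.
In the deep lower tail, it takes the optimal noise profile found in \cite{KK09,MKV16,KMS16},
applies Varadhan's lemma, and evaluates the limit by classifying the minimizing paths in a
nonsmooth potential.
Optimality of the profile is then derived from Jensen's inequality along these paths,
up to three error terms.

Integrability offers other routes.
Building on the LDP of \cite{LT21}, the work \cite{Tsa22} uses inverse scattering to prove the
formula for $\Phi$ predicted in \cite{LDMRS16}, on a range of $\lambda$ that covers
Parts~\ref{t.center} and \ref{t.lower}.
The work \cite{CCR21} derives lower-tail asymptotics, uniform for small times, by a
Riemann--Hilbert analysis of a Fredholm determinant.
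These works yield finer information and need heavier tools.
The deep upper tail, which is not part of Theorem~\ref{t.main}, is treated in \cite{GLT21}.

\subsection{Our method}\label{s.method}

We work throughout with the single real random variable $Z(2t,0)$.
Its conditional expectation given $k$ modes of the noise is an ordinary Feynman--Kac expectation,
up to a factor that tends to $1$ as $t\to0$.
Shrinking $t$ amounts to running the Ornstein--Uhlenbeck semigroup.
Nelson's inequality therefore upgrades the $L^2$ convergence of these conditional expectations,
for which no rate is needed, to an approximation on the large deviation scale.
Part~\ref{t.exist} then reduces to a statement about a Gaussian vector in $\R^k$.

For Part~\ref{t.lower}, we use that the support of the optimal profile is bounded by a cycloid $\ell$,
which makes all integrals elementary.
To bound $\Phi$ from above, we dominate the profile by a parabola and complete a square,
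so minimizing paths never have to be found.
To bound $\Phi$ from below, we apply Jensen's inequality along each path $a\ell$, square the result,
and integrate over $a\in\R$. This produces $\frac4{15\pi}\lambda^{5/2}$ with no error term.

The trajectory-level LDP and the classification of paths in \cite{LT21} have their own interest.
We neither use nor reprove them.
Apart from the construction of $Z$, we rely only on textbook facts,
the main ones being \ref{f.exp}--\ref{f.schilder} in Section~\ref{s.prelim}.

\subsection{Literature on the ingredients}\label{s.credit}

LDPs for general infinite chaos expansions were proven in \cite{PT94,QX09,Pan20}.
The use of hypercontractivity to approximate an Ornstein--Uhlenbeck-scaled functional
on the exponential scale appears in the work of Qian and Xu \cite{QX09},
whose approximants are finite chaos sums treated by rough paths.
Our approximants \eqref{e.condexp} are those of Gaussian multiplicative chaos \cite{Sha16},
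and they were used by Quastel, Ram\'irez, and Vir\'ag \cite{QRV22} to construct the SHE.
Conditioning on finitely many modes is also applied, one chaos at a time, in \cite{HW15,LT21}.

From \cite{LT21} we keep the variational description of $\Phi$, the first-order expansion behind
Part~\ref{t.center}, the use of Varadhan's lemma, and the use of Jensen's inequality along $a\ell$.
The profile \eqref{e.profile} is due to \cite{KK09,MKV16,KMS16}.
The square \eqref{e.square} is the classical one from the proof of Hardy's inequality.
The integration over $a$ follows the length--area method of conformal geometry \cite[Chapter~4]{Ahl73};
a similar averaging controls an error term in \cite[Section~3]{LT22}.

\subsection*{Outline}
Section~\ref{s.prelim} collects the standard tools and defines $\Phi$.
Section~\ref{s.ldp} proves Part~\ref{t.exist}, and
Section~\ref{s.laws} proves Parts~\ref{t.center} and \ref{t.lower}.

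\section{Wiener chaos, the Brownian bridge, and the function $\hfn(\rho)$}\label{s.prelim}

\subsection{Wiener chaos}

Write $\norm{\cdot}$ and $\ip{\cdot,\cdot}$ for the norm and inner product of
$L^2:=L^2((0,2)\times\R)$, and $\norm{\cdot}_{r}$ for the norm of $L^r(\P)$.
Let $\Delta_n:=\{0<s_1<\dots<s_n<2\}$.
For $f\in L^2(\Delta_n\times\R^n)$, let $I_n(f)$ be the iterated It\^o integral of $f$ against $\xi$.
The maps $I_n$ are isometries onto mutually orthogonal subspaces of $L^2(\P)$, the Wiener chaoses.
For $\rho\in L^2$ set
\[
	W(\rho):=I_1(\rho),\qquad \calE(\rho):=\exp\big(W(\rho)-\tfrac12\norm{\rho}^2\big).
\]
The following facts can be found in \cite[Chapters~3--5]{Jan97} and \cite[Sections~1.1 and 1.4]{Nua06}.
\begin{enumerate}[leftmargin=30pt,label=(F\arabic*)]
\item\label{f.exp}
$\calE(\rho)=\sum_{n\ge0}I_n(\rho^{\otimes n})$ and $\E[\calE(\rho)\calE(\sigma)]=e^{\ip{\rho,\sigma}}$.
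\item\label{f.cond}
Let $V\subset L^2$ be a finite-dimensional subspace and let $\calF$ be generated by $\{W(\rho):\rho\in V\}$.
Then $\{\calE(\rho):\rho\in V\}$ spans a dense subspace of $L^2(\calF,\P)$,
and $\E[\,\cdot\,|\calF]$ maps each chaos into itself.
\item\label{f.nelson}
(Nelson's inequality \cite{Nel73}.)
If $U=\sum_n U_n\in L^2(\P)$ with $U_n$ in the $n$-th chaos, then
$\norm{\sum_n\e^{n/2}U_n}_{1+1/\e}\le\norm{U}_2$ for all $\e\in(0,1]$.
\end{enumerate}

\subsection{The Brownian bridge and scaling}

Let $B$ be a Brownian bridge on $[0,2]$ with $B(0)=B(2)=0$, independent of $\xi$,
and let $\Eb$ denote the expectation over $B$ alone.
Let $C_0$ be the space of continuous functions on $[0,2]$ that vanish at both ends, with the uniform norm,
and let $H^1_0:=C_0\cap H^1[0,2]$.
We will use two classical theorems, for which see \cite[Section~2.4]{Bog98} and
\cite[Theorems~5.2.3, 4.2.1, and 4.3.1]{DZ98} respectively.
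\begin{enumerate}[leftmargin=30pt,label=(F\arabic*),start=4]
\item\label{f.cm}
(Cameron--Martin.) For $\gamma\in H^1_0$ there is a centered Gaussian variable $N_\gamma$ such that,
for all bounded measurable $G:C_0\to\R$,
\[
	\Eb\big[e^{G(B)}\big]
	=\Eb\Big[\exp\Big(G(B+\gamma)-N_\gamma-\frac12\int_0^2\gamma'^2\,\d s\Big)\Big].
\]
\item\label{f.schilder}
(Schilder--Varadhan.) For all bounded continuous $G:C_0\to\R$,
\[
	\lim_{\mu\to\infty}\mu^{-1}\log\Eb\big[e^{\mu G(B/\sqrt\mu)}\big]
	=\sup_{\gamma\in H^1_0}\Big\{G(\gamma)-\frac12\int_0^2\gamma'^2\,\d s\Big\}.
\]
\end{enumerate}

Let $p(s,y):=(2\pi s)^{-1/2}e^{-y^2/(2s)}$.
For $\vec s\in\Delta_n$, the vector $(B(s_1),\dots,B(s_n))$ has the density
\[
	q_n(\vec s,\vec y):=\frac{1}{p(2,0)}\prod_{i=0}^n p(s_{i+1}-s_i,y_{i+1}-y_i),
	\qquad (s_0,y_0):=(0,0),\quad (s_{n+1},y_{n+1}):=(2,0).
\]
The identity $p(s,y)^2=(4\pi s)^{-1/2}p(s/2,y)$, the semigroup property, and Dirichlet's integral give
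\begin{equation}\label{e.qn}
	\int_{\Delta_n\times\R^n}q_n^2
	=4\pi\,p(1,0)\int_{\Delta_n}\prod_{i=0}^n\big(4\pi(s_{i+1}-s_i)\big)^{-\frac12}\,\d\vec s
	=\frac{\sqrt\pi\,2^{-n/2}}{\Gamma(\frac{n+1}2)}.
\end{equation}
Hence the series
\begin{equation}\label{e.X}
	X_\e:=\sum_{n\ge0}\e^{n/2}I_n(q_n),\qquad \e\in(0,1],
\end{equation}
whose $n=0$ term is $1$, converges in $L^2(\P)$.

Iterating the mild form of \eqref{e.she} gives the usual chaos expansion \cite[Section~2]{Qua11}:
the ratio $Z(2t,0)/p(2t,0)$ is the series $X_1$ with the time interval $[0,2]$ replaced by $[0,2t]$.
Under the substitution $(s,y)\mapsto(ts,t^{1/2}y)$, the $n$-th kernel gains a factor $t^{-n/2}$
and each of the $n$ noise differentials gains a factor $t^{3/4}$. Therefore
\begin{equation}\label{e.scaling}
	h(2t,0)+\log\sqrt{4\pi t}\ \overset{\text{law}}{=}\ H_\e:=\log X_\e,
	\qquad \e=t^{1/2}.
\end{equation}

\subsection{The function $\hfn(\rho)$ and the rate function}

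Let $\calD$ be the vector space of continuous, square-integrable $\rho:(0,2)\times\R\to\R$ such that
$\int_0^2\sup_y|\rho(s,y)|\,\d s<\infty$. It is dense in $L^2$. For $\rho\in\calD$ set
\[
	A(\rho):=\int_0^2\rho(s,B(s))\,\d s,
	\qquad
	\hfn(\rho):=\log\Eb\big[e^{A(\rho)}\big].
\]
The random variable $A(\rho)$ is bounded and is linear in $\rho$.
Thus $\hfn$ is finite, $\hfn(0)=0$, and $\hfn$ is convex by H\"older's inequality.
In particular, $\hfn$ is continuous on every finite-dimensional subspace of $\calD$.
The link between $\hfn$ and the SHE is the following consequence of \ref{f.exp} and \eqref{e.X}:
\begin{equation}\label{e.pairing}
	\E\big[X_\e\,\calE(\rho)\big]
	=\sum_{n\ge0}\e^{n/2}\int_{\Delta_n\times\R^n}q_n\,\rho^{\otimes n}
	=\sum_{n\ge0}\frac{\e^{n/2}}{n!}\Eb\big[A(\rho)^n\big]
	=e^{\hfn(\sqrt\e\rho)},
	\qquad\rho\in\calD.
\end{equation}

For $\lambda\neq0$, call $\rho\in\calD$ \textbf{$\lambda$-admissible} if $\hfn(\rho)/\lambda\ge1$.
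This means $\hfn(\rho)\ge\lambda$ when $\lambda>0$, and $\hfn(\rho)\le\lambda$ when $\lambda<0$.
Define
\begin{equation}\label{e.Phi}
	\Phi(\lambda):=\inf\big\{\tfrac12\norm{\rho}^2:\rho\text{ is $\lambda$-admissible}\big\}.
\end{equation}

\begin{lem}\label{l.cont}
The function $\Phi$ is finite and continuous on $\R\setminus\{0\}$.
\end{lem}
\begin{proof}
For $\rho(s,y)=\lambda e^{-y^2/R}$, bounded convergence gives $\hfn(\rho)\to2\lambda$ as $R\to\infty$.
Hence $\Phi(\lambda)<\infty$.
On $(-\infty,0)$, the constraint $\hfn(\rho)\le\lambda$ defines a convex set of pairs $(\rho,\lambda)$,
so $\Phi$ is convex there, and therefore continuous.
For $\lambda>0$ and $c\ge1$, convexity and $\hfn(0)=0$ give $\hfn(c\rho)\ge c\,\hfn(\rho)$.
Hence $\Phi(\lambda)\le\Phi(c\lambda)\le c^2\Phi(\lambda)$, which implies continuity on $(0,\infty)$.
\end{proof}

\section{The one-point LDP}\label{s.ldp}

\subsection{Conditioning on finitely many modes}

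Let $e_1,e_2,\ldots\in\calD$ be an orthonormal basis of $L^2$.
By the Gram--Schmidt procedure such a basis exists, and $e_1$ can be any unit vector of $\calD$. Set
\[
	V_k:=\operatorname{span}\{e_1,\dots,e_k\},\qquad
	\xi_k:=\sum_{i=1}^kW(e_i)e_i,\qquad
	H_{k,\e}:=\hfn(\sqrt\e\,\xi_k),\qquad
	X_{k,\e}:=\E[X_\e\,|\,\xi_k].
\]
Note that $\xi_k$ is a standard Gaussian vector in $V_k$.
By martingale convergence, $\delta_k:=\norm{X_1-X_{k,1}}_2\to0$ as $k\to\infty$.

\begin{lem}\label{l.approx}
For each $k\ge1$ there is a constant $C_k<\infty$ such that, for all $\e\in(0,1]$ and $\eta>0$,
\begin{enumerate}[leftmargin=20pt,label=(\alph*)]
\item\label{l.approx.a} $H_{k,\e}-C_k\e\le\log X_{k,\e}\le H_{k,\e}$ almost surely, and
\item\label{l.approx.b} $\P\big[\,|X_\e-X_{k,\e}|\ge\eta\,\big]\le(\delta_k/\eta)^{1+1/\e}$.
\end{enumerate}
\end{lem}
\begin{proof}
\ref{l.approx.a}
Let $m:=\sum_{i\le k}A(e_i)e_i$. This is a bounded $V_k$-valued function of $B$.
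By linearity, $W(m)=A(\xi_k)$, and $\ip{m,\rho}=A(\rho)$ for $\rho\in V_k$. We claim that
\begin{equation}\label{e.condexp}
	X_{k,\e}=\Eb\big[\calE(\sqrt\e\,m)\big]
	=\Eb\Big[\exp\Big(A(\sqrt\e\,\xi_k)-\frac\e2\norm{m}^2\Big)\Big].
\end{equation}
Call the right hand side $U$. It is a square-integrable function of $\xi_k$, because $m$ is bounded.
For $\rho\in V_k$, Tonelli's theorem, \ref{f.exp}, and \eqref{e.pairing} give
\[
	\E[U\calE(\rho)]=\Eb\big[e^{\sqrt\e\ip{m,\rho}}\big]=e^{\hfn(\sqrt\e\rho)}=\E[X_\e\,\calE(\rho)].
\]
By the density statement in \ref{f.cond}, this proves \eqref{e.condexp}.
Now take $C_k:=\frac12\sup_B\norm{m}^2$.

\ref{l.approx.b}
By \ref{f.cond}, the variable $U_n:=I_n(q_n)-\E[I_n(q_n)|\xi_k]$ lies in the $n$-th chaos,
and $X_\e-X_{k,\e}=\sum_n\e^{n/2}U_n$.
Hence \ref{f.nelson} gives $\norm{X_\e-X_{k,\e}}_{1+1/\e}\le\delta_k$.
Markov's inequality finishes the proof.
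\end{proof}

\subsection{Proof of Theorem~\ref{t.main}~\ref{t.exist}}

Fix $\lambda\ne0$. In view of \eqref{e.scaling}, we have to prove
\begin{equation}\label{e.goal}
	\lim_{\e\to0}\e\log\P[H_\e/\lambda\ge1]=-\Phi(\lambda).
\end{equation}
Given $\kappa>0$ with $\kappa\ne1$, let $D_{k,\e}$ be the event that the closed interval with endpoints
$H_\e$ and $H_{k,\e}$ contains both $\lambda$ and $\kappa\lambda$.
Put $\eta:=\frac12|e^{\lambda}-e^{\kappa\lambda}|>0$.
For fixed $k$ and all small $\e$, Lemma~\ref{l.approx}\ref{l.approx.a} shows that
$|X_\e-X_{k,\e}|\ge\eta$ on $D_{k,\e}$.
Lemma~\ref{l.approx}\ref{l.approx.b} then gives
\begin{equation}\label{e.bad}
	\limsup_{\e\to0}\e\log\P[D_{k,\e}]\le\log(\delta_k/\eta),
\end{equation}
and the right hand side tends to $-\infty$ as $k\to\infty$.

\emph{Upper bound.} Take $\kappa\in(0,1)$.
If $H_\e/\lambda\ge1$ and $D_{k,\e}$ does not occur, then $H_{k,\e}/\lambda>\kappa$.
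In that case $\sqrt\e\,\xi_k$ is $\kappa\lambda$-admissible. Therefore
\[
	\P[H_\e/\lambda\ge1]\le\P\big[\tfrac\e2\norm{\xi_k}^2\ge\Phi(\kappa\lambda)\big]+\P[D_{k,\e}].
\]
The variable $\norm{\xi_k}^2$ is chi-square with $k$ degrees of freedom,
so $\e\log\P[\frac\e2\norm{\xi_k}^2\ge r]\to-r$ for every $r\ge0$.
Sending $\e\to0$ and then $k\to\infty$ gives
$\limsup_{\e\to0}\e\log\P[H_\e/\lambda\ge1]\le-\Phi(\kappa\lambda)$.

\emph{Lower bound.} Take $\kappa>1$ and any $\kappa^2\lambda$-admissible $\rho$.
Then $\rho\neq0$, and we choose the basis with $e_1=\rho/\norm{\rho}$.
The set $O_k:=\{\sigma\in V_k:\hfn(\sigma)/\lambda>\kappa\}$ is open in $V_k$ and contains $\rho$.
If $\sqrt\e\,\xi_k\in O_k$ and $H_\e/\lambda<1$, then $D_{k,\e}$ occurs. Therefore
\[
	\P[H_\e/\lambda\ge1]\ge\P[\sqrt\e\,\xi_k\in O_k]-\P[D_{k,\e}].
\]
Integrating the density $(2\pi\e)^{-k/2}e^{-\norm{\sigma}^2/(2\e)}$ over small balls around $\rho$ gives,
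for every $k$,
\[
	\liminf_{\e\to0}\e\log\P[\sqrt\e\,\xi_k\in O_k]\ge-\tfrac12\norm{\rho}^2.
\]
Fix $k$ with $\log(\delta_k/\eta)<-\frac12\norm{\rho}^2$, so that $\P[D_{k,\e}]$ is negligible by \eqref{e.bad}.
Optimizing over $\rho$ gives
$\liminf_{\e\to0}\e\log\P[H_\e/\lambda\ge1]\ge-\Phi(\kappa^2\lambda)$.

By Lemma~\ref{l.cont}, sending $\kappa\to1$ in both bounds proves \eqref{e.goal}. \qed

\section{The two power laws}\label{s.laws}

\subsection{The quadratic law, proof of Theorem~\ref{t.main}~\ref{t.center}}

The kernel $q_1(s,y)=p(s(2-s)/2,y)$ belongs to $\calD$, and $\norm{q_1}^2=\sqrt{\pi/2}$ by \eqref{e.qn}.
By \eqref{e.pairing}, the Cauchy--Schwarz inequality, and \ref{f.exp},
\[
	\big|e^{\hfn(\rho)}-1-\ip{q_1,\rho}\big|
	=\big|\E\big[X_1\big(\calE(\rho)-1-W(\rho)\big)\big]\big|
	\le\norm{X_1}_2\,\big(e^{\norm{\rho}^2}-1-\norm{\rho}^2\big)^{1/2}.
\]
Hence, uniformly over $\rho\in\calD$ of small norm,
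\begin{equation}\label{e.linear}
	\hfn(\rho)=\ip{q_1,\rho}+O(\norm{\rho}^2).
\end{equation}
For fixed $\kappa>1$ and all small $|\lambda|$, this shows that $\kappa\lambda q_1/\norm{q_1}^2$ is
$\lambda$-admissible, so $\Phi(\lambda)\le\kappa^2\lambda^2/(2\norm{q_1}^2)$.
In particular, for small $|\lambda|$ the infimum \eqref{e.Phi} may be restricted to
$\norm{\rho}\le2|\lambda|/\norm{q_1}$.
For an admissible $\rho$ in this range, \eqref{e.linear} gives
$|\lambda|\le|\hfn(\rho)|\le\norm{q_1}\norm{\rho}+O(\lambda^2)$.
Thus $\Phi(\lambda)\ge(1-O(|\lambda|))\lambda^2/(2\norm{q_1}^2)$.
Since $\kappa>1$ was arbitrary, $\lambda^{-2}\Phi(\lambda)\to1/(2\norm{q_1}^2)=1/\sqrt{2\pi}$. \qed

\subsection{The $\frac52$ law, proof of Theorem~\ref{t.main}~\ref{t.lower}}

\subsubsection{The cycloid}

Define $\ell=\ell(s)$ on $[0,2]$ by
\[
	s=\tfrac1\pi(\theta-\sin\theta),\qquad \ell=\tfrac1\pi(1-\cos\theta),\qquad\theta\in[0,2\pi].
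\]
This function is continuous, vanishes at both ends, and is smooth and positive on $(0,2)$.
From $\d s=\ell\,\d\theta$ we get $\ell'=\sin\theta/(1-\cos\theta)$, then
$\d\ell'/\d\theta=-1/(\pi\ell)$ and $\ell'^2\,\d s=\frac1\pi(1+\cos\theta)\,\d\theta$. Hence
\begin{equation}\label{e.cycloid}
	\int_0^2\frac{\d s}{\ell}=2\pi,\qquad
	\int_0^2\ell'^2\,\d s=2,\qquad
	\ell''=-\frac1{\pi\ell^2}.
\end{equation}
In particular $\ell\in H^1_0$. We also record that
\begin{equation}\label{e.1615}
	\int_\R(\lambda-a^2)_+^2\,\d a=\tfrac{16}{15}\lambda^{5/2},\qquad\lambda>0.
\end{equation}

\subsubsection{The upper bound}

For $\mu>0$ set
\begin{equation}\label{e.profile}
	\rho_\mu(s,y):=-\frac1{2\pi\ell(s)}\Big(\mu-\frac{y^2}{\ell(s)^2}\Big)_+ .
\end{equation}
Substituting $y=a\ell(s)$ and using \eqref{e.cycloid}--\eqref{e.1615}, we find that $\rho_\mu\in\calD$ and
\begin{equation}\label{e.cost}
	\tfrac12\norm{\rho_\mu}^2
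	=\frac1{8\pi^2}\cdot2\pi\cdot\frac{16}{15}\mu^{5/2}=\frac4{15\pi}\mu^{5/2}.
\end{equation}
We have $A(\rho_\mu)=\mu\,G(B/\sqrt\mu)$, where $G(\gamma):=\int_0^2\rho_1(s,\gamma(s))\,\d s$.
Since $|\rho_1|\le1/(2\pi\ell)$, the function $G$ is bounded on $C_0$, and it is continuous by
dominated convergence.

Let $\gamma\in C^\infty_c(0,2)$.
Dropping the positive part in \eqref{e.profile} can only increase $\rho_1$, so \eqref{e.cycloid} gives
\[
	G(\gamma)\le\int_0^2\Big(-\frac1{2\pi\ell}+\frac{\gamma^2}{2\pi\ell^3}\Big)\d s
	=-1-\frac12\int_0^2\frac{\ell''}{\ell}\gamma^2\,\d s .
\]
Moreover,
\begin{equation}\label{e.square}
	\gamma'^2+\frac{\ell''}{\ell}\gamma^2
	=\Big(\gamma'-\frac{\ell'}{\ell}\gamma\Big)^2+\Big(\frac{\ell'}{\ell}\gamma^2\Big)',
\end{equation}
and the last term integrates to zero. Consequently
\[
	G(\gamma)-\frac12\int_0^2\gamma'^2\,\d s\le-1 .
\]
The left hand side is continuous in the $H^1$ norm, so by density the inequality holds for all
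$\gamma\in H^1_0$.
Now \ref{f.schilder} yields $\lim_{\mu\to\infty}\mu^{-1}\hfn(\rho_\mu)\le-1$.
For fixed $\kappa>1$ and all large $\lambda$, the function $\rho_{\kappa\lambda}$ is therefore
$(-\lambda)$-admissible.
Using \eqref{e.cost} and sending $\kappa\downarrow1$, we obtain
\begin{equation}\label{e.upper}
	\limsup_{\lambda\to\infty}\lambda^{-5/2}\Phi(-\lambda)\le\frac4{15\pi}.
\end{equation}

\subsubsection{The lower bound}

Let $\lambda>0$, and let $\rho\in\calD$ satisfy $\hfn(\rho)\le-\lambda$.
For $a\in\R$, apply \ref{f.cm} with $\gamma=a\ell$, and then Jensen's inequality.
Since $\frac12\int_0^2(a\ell')^2\,\d s=a^2$, the result is
\[
	-\lambda\ge\hfn(\rho)\ge\Eb\int_0^2\rho\big(s,B(s)+a\ell(s)\big)\,\d s-a^2 .
\]
Rearrange, and apply the Cauchy--Schwarz inequality together with $\int_0^2\d s/\ell=2\pi$:
\[
	(\lambda-a^2)_+^2
	\le\Big(\Eb\int_0^2\big|\rho\big(s,B(s)+a\ell(s)\big)\big|\,\d s\Big)^2
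	\le2\pi\,\Eb\int_0^2\rho\big(s,B(s)+a\ell(s)\big)^2\,\ell(s)\,\d s .
\]
Integrate over $a\in\R$. On the left, use \eqref{e.1615}.
On the right, use Tonelli's theorem and substitute $y=B(s)+a\ell(s)$ for fixed $s$ and $B$.
The bridge drops out, leaving
\[
	\tfrac{16}{15}\lambda^{5/2}\le2\pi\norm{\rho}^2 .
\]
Hence $\Phi(-\lambda)\ge\frac4{15\pi}\lambda^{5/2}$ for every $\lambda>0$.
Together with \eqref{e.upper}, this proves Part~\ref{t.lower}. \qed

\end{document}
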